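# Dark energy from the tidal effect in gravitational waves without an accurate waveform model or equation of state

Claude

*Autonomous unpublished manuscript*

## Abstract

The tidal effect in gravitational waves (GWs) from binary neutron stars gives the redshift of the source, and so turns each merger into a probe of dark energy. Existing forecasts trust a model of the waveform, whose errors produce a redshift-dependent bias that does not decrease with the number $N$ of events. We remove this requirement by filtering every event with the same weight in source-frame frequency. For any true dominant-harmonic waveform and any equation of state (EOS), the systematic error of the fitted $\ln(1+z)$ is then exactly independent of redshift, and can be fitted together with the cosmology. In the Fisher approximation, we show that $w_0$ and $w_a$ are measured with errors proportional to $N^{-1/2}$, without electromagnetic counterparts or a population model. The covariance lies within an explicit factor of the Cramér–Rao bound for the analysed band. For a noise spectrum $S\propto1+f^2/f_0^2$ and $z\le2$, the factor is $4/3$, or 15.5% in the errors, and no method can guarantee a smaller one for all signals. In two idealized catalogs, giving up both the waveform and the EOS costs a factor of about 2 in $\Delta w_0$ and 1.6–1.7 in $\Delta w_a$ relative to knowing both perfectly.

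**Keywords:** gravitational waves — methods: data analysis — stars: neutron — cosmology: dark energy

## 1. Introduction

The observation of GW170817 made binary neutron stars (BNSs) usable both as probes of dense matter and as standard sirens (Schutz 1986; Abbott et al. 2017). Third-generation (3G) detectors should record more than $10^5$ such mergers, most without an electromagnetic (EM) counterpart. Messenger & Read (2012) showed that their redshifts can be read from the tidal phase if the neutron-star EOS is known. Del Pozzo et al. (2017) applied this idea to cosmological inference.

Wang et al. (2020) proposed to calibrate the EOS with nearby events that have counterparts. With the other cosmological parameters fixed, they forecast $\Delta w_0\in(0.0006,0.004)$ and $\Delta w_a\in(0.004,0.02)$. Jin et al. (2023) freed $H_0$ and $\Omega_m$ and found $\Delta w_0=0.020$ and $\Delta w_a=0.13$ for a perfectly known EOS. Dhani et al. (2022) compared tidal and counterpart redshifts, also with a known EOS. Other studies allow for EOS uncertainty or infer a parametrized EOS jointly with cosmology (Chatterjee et al. 2021; Ghosh et al. 2022, 2024; Magnall et al. 2024; Koehn et al. 2026).

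These analyses rely on a model of how the stars affect the waveform. Errors in such models are known to bias tidal measurements (Gamba et al. 2021; Pratten et al. 2022; Apostolidis et al. 2026), and Dhani et al. (2022) left open the resulting bias in the redshift. The closest remedy is that of Abac et al. (2025), who fit a finite number of extra tidal coefficients to the data while trusting the point-particle waveform. Spectral sirens need no tidal model, but they need assumptions on how the mass distribution evolves (e.g., Farah et al. 2024). We know of no earlier dark-energy analysis in which the BNS waveform is an unknown function.

In this article we give such an analysis. It rests on the fact that identical binaries at different redshifts emit the same signal, up to a stretch in time. A detector weights the two signals differently, because its noise curve does not stretch with them. We undo this difference, much as supernovae are compared in a common rest-frame band (Kim et al. 1996). Two statistical tools are borrowed: the matrix Kantorovich inequality for least squares with non-optimal weights (Bloomfield & Watson 1975; Marshall & Olkin 1990), and partially linear regression (Robinson 1988). What is new is the filter, the exact cancellation it produces, and the resulting two-sided bound for dark energy. All results are analytic.

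Section 2 describes the signals, and Section 3 the errors caused by a wrong EOS or waveform. Section 4 defines the filter. Section 5 derives its systematic and statistical errors. Section 6 treats dark energy, and Section 7 concludes. We set $G=c=1$. For symmetric matrices, $A\le B$ means that $B-A$ is positive semidefinite.

## 2. GW waveforms and the detector response

Let $s$ denote the intrinsic parameters of a binary, such as its source-frame masses. Let $\nu=(1+z)f$ be the source-frame frequency. We make two assumptions.

**(A1)** One harmonic dominates, and the antenna patterns are constant over the analysed band. The signal in detector $I$ is then

$$
h_I^{\rm true}(f)=Q_I\,e^{2\pi i f t_I}\,\frac{(1+z)^2}{d_{\rm L}}\;U(\nu;s). \tag{1}
$$

The complex constant $Q_I$ depends on the sky position, the orientation and an overall phase. The arrival time $t_I$ is the merger time $t_c$ plus a geometric delay. The noise is stationary, Gaussian and independent between detectors, with spectra $S_I(f)$.

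**(A2)** The source-frame waveform $U$ is the same function at all redshifts.

Nothing else is assumed about the form of $U$. It may contain dynamical tides, resonances and unknown post-Newtonian terms, for any EOS.

The data are fitted with templates

$$
h_I(f;p)=Q_I\,e^{2\pi i f t_I}\,\frac{(1+z)^2}{d_{\rm L}}\;T(\nu;\vartheta). \tag{2}
$$

Here $T$ is any smooth approximate waveform with intrinsic parameters $\vartheta$, built with a fiducial EOS. The post-Newtonian waveform of Wang et al. (2020) is one choice. The full parameter set is $p=(\zeta,x,\vartheta,t_c,\text{angles})$, where

$$
\zeta=\ln(1+z),\qquad x=\ln d_{\rm L}.
$$

All integrals run over a source-frame band $\nu_1\le\nu\le\nu_2$, which may depend on $\vartheta$.

## 3. EOS models and tidal deformability

### 3.1. The unknown mass scale

Consider the stretched waveform

$$
T_\alpha(\nu;\vartheta)=e^{2\alpha}\,T(e^{\alpha}\nu;\vartheta). \tag{3}
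$$

By Eq. (2), a source with this waveform at $\zeta$ is indistinguishable from the template at $\zeta+\alpha$ and the same distance.

A constant $\alpha$ is simply a change of EOS. Multiplying the pressure and the energy density by $e^{-2\alpha}$ multiplies all masses, lengths and times in a solution of the Einstein–Euler equations by $e^{\alpha}$.

For the linear tidal deformability $\lambda=Bm+C$ of Wang et al. (2020), this change is $(B,C)\to(e^{4\alpha}B,e^{5\alpha}C)$. Indeed, at fixed redshifted masses their waveform contains $z$, $B$ and $C$ only through $B(1+z)^4$ and $C(1+z)^5$. Their twelve-parameter Fisher matrix is therefore singular without a counterpart or a prior. Dark events can fix $\alpha$ only collectively, through the distance–redshift relation.

### 3.2. Errors that an EOS fit cannot remove

A general waveform error is more harmful, as a simple example shows. Take a single detector with $S\propto1+f^2/f_0^2$, and take $|T|^2\propto\nu^{-7/3}$ on $0<\nu<\nu_2$. Let the template's tidal phase be $\Psi\propto\nu^{5/3}$ with constant $\lambda$, so that $\partial\Psi/\partial\zeta=5\Psi$ at fixed redshifted masses.

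Let the true tidal phase be $\Psi(1+\epsilon v^2)$ with $v=\nu/\nu_2$. This is the form of the leading dynamical tide (Schmidt & Hinderer 2019). With all other parameters known, the usual matched filter has the first-order bias (Cutler & Vallisneri 2007)

$$
\delta\zeta=\frac{\epsilon}{5}\,
\frac{\int_0^1 v^3(1+v^2/v_0^2)^{-1}dv}{\int_0^1 v\,(1+v^2/v_0^2)^{-1}dv}
=\frac{\epsilon}{5}\left[\frac{1}{\ln(1+v_0^{-2})}-v_0^2\right],
\qquad v_0=\frac{(1+z)f_0}{\nu_2}. \tag{4}
$$

For $f_0/\nu_2=1/4$, the bracket grows from 0.290 at $z=0$ to 0.416 at $z=2$. With $\epsilon=0.05$, the bias drifts by $1.3\times10^{-3}$ over this range. By comparison, changing $w_0$ by 0.0006 changes $\zeta$ at $z=2$ by $6\times10^{-5}$ (Table 1 below).

The drift is thus twenty times the signal at the best precision forecast by Wang et al. (2020). It occurs among identical binaries. A change of EOS shifts all their redshifts equally and cannot absorb it.

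## 4. Fisher matrix and analysis method

The usual inner product and single-event Fisher matrix are

$$
(u|v)=4\,{\rm Re}\sum_I\int\frac{u_I^*v_I}{S_I}\,df,\qquad
\Gamma_{jk}=(\partial_jh|\partial_kh). \tag{5}
$$

We replace $1/S_I(f)$ by one fixed function $W(\nu;\vartheta)$ of source-frame frequency, positive in the band. Given data $d_I$, the estimate $\hat p$ solves

$$
\sum_I k_I\,{\rm Re}\int W\big((1+\hat z)f;\hat\vartheta\big)\,
\big[d_I-h_I(\hat p)\big]^*\,\partial_jh_I(\hat p)\,df=0 \tag{6}
$$

for every parameter $j$. The $k_I$ are positive constants. The weight is evaluated at the *fitted* redshift and is not differentiated, so the true redshift is not needed. We call Eq. (6) the source-frame filter.

Let $\kappa$ be the largest factor by which $W((1+z)f;\vartheta)\,S_I(f)$ varies across the band, over all detectors, all $\vartheta$ and all $0\le z\le z_{\max}$. For each event we choose the $k_I$ so that

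$$
1\le\omega_I(f)\le\kappa,\qquad \omega_I\equiv k_IWS_I. \tag{7}
$$

The cost of the filter will be governed by

$$
K=\frac{(1+\kappa)^2}{4\kappa}. \tag{8}
$$

Statistical errors are computed as in the forecasts cited above. We work to leading order in the inverse signal-to-noise ratio, about a fiducial point at which the templates are correct. Departures from that point are treated as unknown. No prior is placed on the parameters of any event. Section 5.1 does not use this approximation.

## 5. Determination of the redshift

### 5.1. Systematic error

We first pose a fitting problem that involves only the source frame. Define

$$
V(\nu)=e^{-\beta+i\varphi+2\pi i\nu\tau}\,T_\alpha(\nu;\vartheta).
$$

For a given $s$, determine the real parameters $(\alpha,\beta,\varphi,\tau,\vartheta)$ from

$$
{\rm Re}\int W(e^\alpha\nu;\vartheta)\,[U(\nu;s)-V(\nu)]^*\,\partial V\,d\nu=0, \tag{9}
$$

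where $\partial$ runs over these parameters.

When $U$ is a template, Eq. (9) has the obvious solution. Its Jacobian there is minus the Gram matrix of the derivatives of $V$, which is invertible if these derivatives are independent. The implicit function theorem then gives a unique nearby solution for every nearby $U$. The following statement holds for any solution, whether or not the waveform error is small.

**Result 1.** *Let $\alpha(s),\beta(s),\varphi(s),\tau(s),\vartheta(s)$ solve Eq. (9). For the noise-free signal (1), Eq. (6) is solved by*

$$
\hat\zeta=\zeta+\alpha(s),\qquad \hat x=x+\beta(s),\qquad \hat\vartheta=\vartheta(s). \tag{10}
$$

*The offsets do not depend on the redshift, distance, orientation or sky position, on the network, or on the $k_I$.*

To prove this, take the values (10), the true sky position and orientation, an overall phase shifted by $\varphi$, and $\hat t_c=t_c+(1+z)\tau$. Put

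$$
P_I=Q_Ie^{2\pi ift_I}(1+z)^2/d_{\rm L},
$$

evaluated at the true parameters. Its modulus is independent of $f$. Substitution in Eq. (2) gives

$$
h_I(\hat p)=P_IV(\nu),\qquad d_I-h_I(\hat p)=P_I(U-V),\qquad (1+\hat z)f=e^\alpha\nu .
$$

The derivatives of the template with respect to $\zeta$ and $\vartheta$ are $P_I\partial_\alpha V$ and $P_I\partial_\vartheta V$. A derivative with respect to the distance, $t_c$ or an angle multiplies the template in detector $I$ by a complex constant plus a real multiple of $if$. It is therefore $P_I$ times a real linear combination of

$$
\partial_\beta V=-V,\qquad \partial_\varphi V=iV,\qquad \partial_\tau V=2\pi i\nu V.
$$

After the change of variable $f\to\nu$, the term of detector $I$ in Eq. (6) equals $k_I|P_I|^2/(1+z)$ times a real combination of the left-hand sides of Eq. (9). Each term vanishes separately. A detector with $Q_I=0$ has zero residual and also contributes nothing. This proves Result 1.

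Thus all errors in the EOS and the waveform reduce to two offsets and a relabelling of the binaries. In the example of Eq. (4), $v_0$ takes a single value for all events and the drift disappears.

### 5.2. Statistical error

**Result 2.** *For every event, the covariance $\Sigma$ of the source-frame filter satisfies*

$$
\Sigma\le K\,\Gamma^{-1}. \tag{11}
$$

This is the matrix Kantorovich inequality, whose short proof we include. Equation (6) reads $(\omega\,\partial_jh\,|\,d-h)=0$. Variations of the weight multiply the residual and do not contribute at first order in the noise $n$. Hence

$$
\delta p=A^{-1}(\omega\,\partial h|n),\qquad \Sigma=A^{-1}DA^{-1},
$$

where $A_{jk}=(\partial_jh|\omega\,\partial_kh)$ and $D_{jk}=(\partial_jh|\omega^2\partial_kh)$.

Equation (7) gives $(\omega-1)(\kappa-\omega)\ge0$, so $D\le(1+\kappa)A-\kappa\Gamma$. With $t=(1+\kappa)/(2\kappa)$, we obtain

$$
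\begin{aligned}
\Sigma&\le(1+\kappa)A^{-1}-\kappa A^{-1}\Gamma A^{-1}\\
&=K\Gamma^{-1}-\kappa\,(A^{-1}-t\Gamma^{-1})\,\Gamma\,(A^{-1}-t\Gamma^{-1})\le K\Gamma^{-1}.
\end{aligned}
$$

The bound covers all parameters and their correlations, including the distance and the inclination.

### 5.3. Dependence on the noise curve

Suppose that the detectors share a spectral shape $S$. Suppose also that its slope $d\ln S/d\ln f$ stays in an interval of width $\gamma$ for $\nu_1/r\le f\le\nu_2$, where $r=1+z_{\max}$. We choose

$$
W(\nu)=1/S(\nu/\sqrt r), \tag{12}
$$

so that every event is filtered as if it lay at $1+z=\sqrt r$.

The quantity $\ln(WS)=\ln S(f)-\ln S\big(f(1+z)/\sqrt r\big)$ is an integral of the slope over a logarithmic interval. The length of this interval is independent of $f$ and at most $\tfrac12\ln r$. Therefore $\ln(WS)$ varies by at most $\tfrac12\gamma\ln r$, and

$$
\kappa\le r^{\gamma/2},\qquad \sqrt K\le\cosh\!\left(\frac{\gamma}{4}\ln r\right). \tag{13}
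$$

If each ratio $S_I/S$ varies by up to a factor $q$, the bound becomes $\kappa\le q\,r^{\gamma/2}$. This covers networks of unlike detectors.

For $z_{\max}=2$, we find the following.

- A pure power law has $\gamma=0$, and the filter costs nothing.
- The shape $S\propto1+f^2/f_0^2$, which approximates an interferometer above its low-frequency wall, has $\gamma=2$. Then $K\le4/3$ and $\sqrt K\le1.155$ for any $f_0$.
- Allowing in addition $q=1.5$ gives $\sqrt K\le1.30$.
- Extending the band into a wall with $S\propto f^{-4}$ gives $\gamma=6$ and $\sqrt K\le2.7$.

One may also treat the redshifted chirp mass and the mass ratio as known from the early inspiral, and apply the filter only above the wall. Both results still hold for the remaining parameters. In Result 1, fixing these two quantities imposes conditions on $(\alpha,\vartheta)$ that do not contain $z$. Result 2 applies to any set of free parameters.

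## 6. Determination of dark energy

### 6.1. The estimator and its covariance

We adopt $w(z)=w_0+w_az/(1+z)$ and denote the free cosmological parameters by $\theta$. Write the inverse of the distance–redshift relation as $\zeta=Z(x;\theta)$, and define

$$
Z'=\frac{\partial Z}{\partial x},\qquad
a=\frac{\partial Z}{\partial\theta}=-Z'\,\frac{\partial\ln d_{\rm L}}{\partial\theta}. \tag{14}
$$

We need one more assumption.

**(A3)** Different binaries have different best-fit labels, that is, $s\mapsto\vartheta(s)$ is one-to-one. In particular, the templates have as many intrinsic parameters as the binaries.

The offsets are then functions of $\vartheta$. By Result 1, the residual

$$
e=\hat\zeta-\alpha(\hat\vartheta)-Z\big(\hat x-\beta(\hat\vartheta);\theta\big) \tag{15}
$$

vanishes for every event in the absence of noise and lensing. This holds however the merger rate and the mass distribution evolve.

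We consider two cases. In **case I**, the overall amplitude of the templates is trusted, so $\beta=0$ and only $\alpha$ is unknown. In **case II**, both functions are unknown. A constant $\beta$ is equivalent to a change of $H_0$, so in case II we omit $H_0$ from $\theta$.

For the usual filter with a perfect waveform and EOS, the variance of $e$ is

$$
\frac1g=(\Gamma^{-1})_{\zeta\zeta}-2Z'(\Gamma^{-1})_{\zeta x}
+Z'^2\big[(\Gamma^{-1})_{xx}+\sigma_l^2\big], \tag{16}
$$

where $\sigma_l$ is the lensing error of $x$. Let $\langle\cdot\rangle$ denote the average over detected events. For large $N$, perfect knowledge gives the Fisher matrix

$$
F_{\rm ideal}=N\langle g\,aa^T\rangle. \tag{17}
$$

For a known EOS, and without the cross term in Eq. (16), this is the matrix of Wang et al. (2020).

Let $\bar a$ be the $g$-weighted least-squares fit to $a$ among events with the same $\vartheta$. In case I the fit is by a constant, so that $\bar a=\langle ga|\vartheta\rangle/\langle g|\vartheta\rangle$. In case II it is by a constant plus a multiple of $Z'$. Define

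$$
F=N\big\langle g\,(a-\bar a)(a-\bar a)^T\big\rangle. \tag{18}
$$

Section 6.3 shows that $F$ is invertible.

**Result 3.** *Assume (A1)–(A3), and work in the approximation of Section 4. Expand the unknown offsets in any finite set of functions of $\vartheta$, and minimize $\sum g\,e^2$ over their coefficients and $\theta$. Then*

$$
{\rm Cov}(\hat\theta)\le K\,F^{-1}, \tag{19}
$$

*however many functions are used. Conversely, any estimator that uses the same band and is locally unbiased for all waveforms allowed in the given case has covariance at least $F^{-1}$.*

To prove Eq. (19), linearize Eq. (15):

$$
e=\varepsilon-a\cdot\delta\theta-\delta\alpha+Z'\delta\beta .
$$

The noise terms $\varepsilon$ are independent between events. Result 2 and Eq. (16) give ${\rm Var}\,\varepsilon\le K/g$.

Let $\Pi$ be the $g$-weighted projection onto the chosen expansions of $\delta\alpha-Z'\delta\beta$. Put $\tilde a=a-\Pi a$ and $F_\Pi=N\langle g\,\tilde a\tilde a^T\rangle$. The range of $\Pi$ lies in the space onto which $\bar a$ projects, so $F_\Pi\ge F$.

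Eliminating the coefficients from the normal equations gives $\delta\hat\theta=F_\Pi^{-1}\sum g\,\tilde a\,\varepsilon$. Therefore

$$
{\rm Cov}(\hat\theta)=F_\Pi^{-1}\,N\big\langle g^2\,{\rm Var}(\varepsilon)\,\tilde a\tilde a^T\big\rangle\,F_\Pi^{-1}
\le KF_\Pi^{-1}\le KF^{-1}.
$$

The estimate is unbiased if the true offset $u=\delta\alpha-Z'\delta\beta$ lies in the range of $\Pi$. Otherwise, since $a-\bar a$ is orthogonal to $u$ and $\Pi a=\Pi\bar a$, the bias is

$$
F_\Pi^{-1}\,N\big\langle g\,(\bar a-\Pi\bar a)(u-\Pi u)\big\rangle. \tag{20}
$$

This is a product of two truncation errors. It tends to zero as the set of functions becomes complete, while the bound (19) stays fixed.

For the converse, it suffices to consider the true waveforms $U=e^{-\beta(\vartheta)}T_{\alpha(\vartheta)}$, with $\beta=0$ in case I. Their signals are exactly templates. The cosmology and the offsets enter only through the condition $e=0$ on each event's template parameters, after allowing for lensing.

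Marginalizing those parameters and the lensing leaves the Fisher quadratic form

$$
N\big\langle g\,(a\cdot\delta\theta+\delta\alpha-Z'\delta\beta)^2\big\rangle .
$$

Its infimum over the offset functions is $\delta\theta^TF\,\delta\theta$. The Cramér–Rao inequality completes the proof.

For $S\propto1+f^2/f_0^2$ and $z\le2$, every marginalized error is therefore at most 1.155 times its lower bound. The figure of merit $[\det{\rm Cov}(w_0,w_a)]^{-1/2}$ is at least $3/4$ of its upper bound.

The comparison is strongest in case I when $\bar a$ does not depend on $\vartheta$, as for the single-mass catalog of Wang et al. (2020). The infimum is then attained by a constant $\alpha$. By Section 3.1, $F$ is then also the information of an observer who knows the waveform exactly and knows the EOS up to one scale factor. The source-frame filter comes within 15.5% of that observer without either piece of knowledge.

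### 6.2. The factor $K$ cannot be reduced in general

Take $S\propto1+f^2/f_0^2$, for which $\kappa\le r$, and consider case I with one cosmological parameter. Let all event parameters except $\zeta$ be known, and neglect lensing.

Let the template's dependence on $\zeta$ be confined to two narrow sub-bands $j=1,2$, one far below $f_0$ and one far above it. Let the events form two groups $k=1,2$, at $1+z\to1$ and $1+z=r$.

The information $g_{jk}$ on $\zeta$ from sub-band $j$ and group $k$ is a factor depending on $j$, times a factor depending on $k$, divided by the noise at the corresponding detector frequency. Hence

$$
\frac{g_{11}g_{22}}{g_{12}g_{21}}\to r^2 .
$$

By choosing the strengths of the sub-bands and the sizes of the groups, we can set $g_{11}=g_{22}=r$ and $g_{12}=g_{21}=1$ in a common unit.

With one common offset, the information on the difference in $\zeta$ between the groups is $F=(1+r)/2$. An unknown waveform can shift the two sub-bands independently. The information then falls to

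$$
\sum_j\frac{g_{j1}g_{j2}}{g_{j1}+g_{j2}}=\frac{2r}{1+r}=\frac{4r}{(1+r)^2}\,F. \tag{21}
$$

This is $F/K$ with $\kappa=r$. No estimator can thus guarantee a smaller constant for all template families and catalogs, although the loss for a particular tidal phase may be smaller.

### 6.3. Scaling with the number of events

We now show that $F$ is positive definite, so that Eq. (19) gives errors proportional to $N^{-1/2}$. Take a flat universe with fiducial values $w_0=-1$, $w_a=0$ and $0<\Omega_m<1$. Let $\Omega_m$, $w_0$ and $w_a$ be free, together with $H_0$ in case I. Assume that events with a given $\vartheta$ are spread over an interval of redshifts.

If $\delta\theta^TF\delta\theta=0$, then $a\cdot\delta\theta=c_1+c_2Z'$ on such an interval, with constants $c_1,c_2$ and with $c_2=0$ in case I. Both sides are analytic for $z>0$, so the identity holds for all $z>0$. As $z\to0$, both $Z'$ and $a$ tend to zero, and hence $c_1=0$.

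By Eq. (14), $\delta\ln d_{\rm L}$ is then constant. It is zero in case I, and in case II it is cancelled by a change of $H_0$. Since $d_{\rm L}=(1+z)\int_0^z dz'/H$, we obtain $\delta H^2=0$. With $y=1+z$,

$$
\begin{aligned}
\delta H^2={}&\delta(H_0^2\Omega_m)\,y^3+\delta\big[H_0^2(1-\Omega_m)\big]\\
&+3H_0^2(1-\Omega_m)\big[(\delta w_0+\delta w_a)\ln y-\delta w_a(1-y^{-1})\big].
\end{aligned} \tag{22}
$$

The functions $y^3$, $1$, $\ln y$ and $y^{-1}$ are linearly independent, so $\delta\theta=0$. The dark events therefore determine $w_0$ and $w_a$ with no counterparts and no external prior on $H_0$ or $\Omega_m$.

### 6.4. Comparison with perfect knowledge

To illustrate the size of $F$, we adopt the setting of Wang et al. (2020): identical binaries, case I, and $\theta=(w_0,w_a)$. We take $\Omega_m=0.3$ and $z\le2$. Let $\chi$ be the comoving distance in units of $H_0^{-1}$, and let $E=H/H_0$. Equation (14) gives

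$$
\begin{pmatrix}a_{w_0}\\ a_{w_a}\end{pmatrix}
=\frac{3(1-\Omega_m)/2}{\chi+d\chi/d\zeta}
\int_0^\zeta\begin{pmatrix}\zeta'\\ \zeta'-1+e^{-\zeta'}\end{pmatrix}\frac{e^{\zeta'}\,d\zeta'}{E^3}. \tag{23}
$$

Table 1 lists these functions, evaluated by hand quadrature.

**Table 1.** Sensitivities at the nodes $1+z=3^{k/8}$.

| $1+z$ | $d\chi/d\zeta$ | $A_1=100\,a_{w_0}$ | $A_2=100\,a_{w_a}$ |
|---|---|---|---|
| 1.000 | 1.0000 | 0 | 0 |
| 1.147 | 1.0684 | 0.784 | 0.034 |
| 1.316 | 1.1188 | 2.490 | 0.209 |
| 1.510 | 1.1471 | 4.471 | 0.535 |
| 1.732 | 1.1524 | 6.351 | 0.958 |
| 1.987 | 1.1371 | 7.925 | 1.405 |
| 2.280 | 1.1053 | 9.125 | 1.820 |
| 2.615 | 1.0619 | 9.968 | 2.167 |
| 3.000 | 1.0113 | 10.508 | 2.435 |

Consider an idealized catalog with a constant comoving merger rate and no selection, in which tidal errors dominate. For $S\propto f^n$, Eqs. (2) and (5) give $g\propto(1+z)^{3+n}/d_{\rm L}^2$. The number of events is $dN\propto\chi^2d\chi/(1+z)$, so

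$$
g\,dN\propto(1+z)^n\,d\chi. \tag{24}
$$

We use the two limiting slopes $n=0$ and $n=2$. Up to a common factor, $F_{\rm ideal}$ is the matrix of second moments of $(A_1,A_2)$ under this weight, and $F$ is their covariance matrix. Simpson's rule on the nodes of Table 1 gives Table 2.

**Table 2.** Weighted moments, and the ratios $R$ of the errors given by $F$ to those given by $F_{\rm ideal}$.

| $n$ | $\overline{A_1}$ | $\overline{A_2}$ | $\overline{A_1^2}$ | $\overline{A_1A_2}$ | $\overline{A_2^2}$ | $R_{w_0}$ | $R_{w_a}$ |
|---|---|---|---|---|---|---|---|
| 0 | 5.8004 | 1.0354 | 45.591 | 8.7531 | 1.7327 | 1.62 | 1.35 |
| 2 | 7.7205 | 1.5133 | 67.992 | 13.831 | 2.8641 | 1.85 | 1.45 |

Including a factor $\sqrt K=1.155$, the total cost of unknown waveform and EOS is about 1.9–2.1 in $\Delta w_0$ and 1.6–1.7 in $\Delta w_a$. Factors of this size would turn the ranges of Wang et al. (2020) into roughly $\Delta w_0\in(0.0013,0.009)$ and $\Delta w_a\in(0.007,0.034)$. This rescaling is only indicative, since their band, noise curves and selection differ from the idealized catalog.

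Part of this cost is also present in their scheme. Wang et al. (2020) add the low-redshift EOS prior to each event separately and then sum over events. That treats one common error as if it were drawn afresh for every merger.

To treat it as common, give the offset $\alpha$ a prior of width $\sigma_\alpha$, and put $g_{\rm tot}=N\langle g\rangle$. Minimizing $N\langle g(a\cdot\delta\theta+\alpha)^2\rangle+\alpha^2/\sigma_\alpha^2$ over $\alpha$ gives

$$
F_{\rm prior}=F+\frac{g_{\rm tot}\,\bar a\bar a^T}{1+g_{\rm tot}\sigma_\alpha^2}. \tag{25}
$$

This approaches $F_{\rm ideal}$ only if $g_{\rm tot}\sigma_\alpha^2\ll1$, that is, if the calibrators outweigh the whole dark sample. Under Eq. (24), events with $z<0.1$ carry at most about 8% of the total weight, so the condition fails there. For a fixed set of calibrators and growing $N$, the leading term is $F$ in any case.

## 7. Conclusions

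We have shown that tidal standard sirens can measure dark energy when the BNS waveform and the EOS are both unknown. The source-frame filter reduces every error in either to offsets that are exactly independent of redshift. Once these offsets are fitted, the errors of $w_0$ and $w_a$ fall as $N^{-1/2}$, without EM counterparts or a population model. The best attainable covariance lies between $F^{-1}$ and $KF^{-1}$, and the constant $K$ is sharp for the standard noise shape. The quoted errors of Wang et al. (2020) are smaller than ours, but they rely on an exact waveform, a linear tidal relation and an EOS prior reused for each event. Our bound needs none of these.

The analysis has limits. The cancellation in Result 1 is exact, but the covariances hold to leading order in the inverse signal-to-noise ratio, as in earlier Fisher forecasts. Noise-induced and selection biases of higher order must still be corrected in a real catalog. The near-optimality refers to a common source-frame band, and it weakens if that band extends far into the low-frequency wall. Higher harmonics, precession and frequency-dependent detector calibration errors lie outside (A1). An evolving stellar property that affects the waveform but is absent from the templates would violate (A3). Evaluating Eqs. (18) and (19) for the design curves of specific 3G networks is the natural next step.
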